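\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Saug}{S^{\sim}}
\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\CuSgp}{$\mathrm{Cu}$-sem\-i\-group}
\newcommand{\CuMor}{$\mathrm{Cu}$-morphism}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
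\numberwithin{equation}{lma}

\title[Uniqueness of embeddings of the Jiang-Su algebra]{Uniqueness of embeddings of the Jiang-Su algebra into $C^*$-algebras with stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 06F05, 19K14, 46L35, 46L80.}

\begin{document}

\begin{abstract}
Let $A$ be a unital \ca{} with stable rank one and without finite-dimensional representations.
We show that the unital embeddings of the Jiang-Su algebra $\calZ$ into $A$, up to approximate unitary equivalence, form a metric space whose diameter is the minimum of $1$ and the radius of comparison of $A$.
This space has either one point or at least continuum many.

If $A$ is also simple, it follows that $\calZ$ embeds uniquely if and only if $A$ has strict comparison.
In particular, the counterexamples of Villadsen and Toms with stable rank one admit continuum many inequivalent unital embeddings of $\calZ$.
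This answers a question of Schafhauser, Tikuisis and White.
\end{abstract}

\maketitle

\section{Introduction}

Any two unital embeddings of one matrix algebra into another are conjugate by a unitary.
The proof has two ingredients:
\begin{itemize}
\item
\emph{Division}:
An embedding of $M_k$ splits the unit into $k$ equivalent projections, each of normalized trace $\tfrac1k$.
\item
\emph{Comparison}:
Projections of equal trace are equivalent.
\end{itemize}
The same reasoning applies in a $\mathrm{II}_1$ factor $M$.
Approximating the hyperfinite $\mathrm{II}_1$ factor by matrix algebras, one finds that all its unital embeddings into $M$ are approximately unitarily equivalent in the trace norm.
No condition on $M$ is needed.

For \ca{s}, the role of the hyperfinite factor is played by the Jiang-Su algebra $\calZ$, \cite{JS99}.
It has a unique tracial state and the $K$-theory of $\CC$.
Hence, neither $K$-theory nor traces can distinguish two unital embeddings of $\calZ$ into a given \ca.
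However, comparison may now fail.
Villadsen \cite{Vil98} and Toms \cite{Tom08} showed that this happens even in simple AH-algebras with \emph{stable rank one}, that is, with a dense group of invertible elements.
This leads to the following question;
see Problems~LXIII and~LXIV in the list of Schafhauser-Tikuisis-White \cite{STW25}.

\begin{qst}
\label{qst:main}
For which unital \ca{s} $A$ are all unital embeddings $\calZ\to A$ approximately unitarily equivalent?
Is this the case for the algebras of Villadsen and Toms, or do their Cuntz semigroups receive two different unital morphisms from $\Cu(\calZ)$?
\end{qst}

The closest earlier results are these:
\begin{enumerate}
\item
Uniqueness holds if $A$ is $\calZ$-stable, by Toms-Winter \cite[Corollary~1.12]{TW07}.
\item
Uniqueness holds if $A$ has stable rank one and strict comparison.
This is a consequence of Robert's classification theorem \cite{Rob12}.
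\item
Uniqueness does not hold for all $A$, by recent work of Pagliero \cite{Pag26}.
\end{enumerate}

We answer Question~\ref{qst:main} for every \ca{} with stable rank one, and we compute by how much uniqueness fails.
Let $\Emb(\calZ,A)$ be the set of approximate unitary equivalence classes of unital embeddings $\calZ\to A$.
Let $d_\tau$ be the dimension function of the tracial state of $\calZ$.
For two unital embeddings $\varphi$ and $\psi$, let $\dist(\varphi,\psi)$ be the infimum of the numbers $r>0$ such that
\[
d_\tau(a)+r<d_\tau(b)
\quad\Longrightarrow\quad
\varphi(a)\precsim\psi(b) \ \text{ and } \ \psi(a)\precsim\varphi(b),
\]
for all $a,b\in(\calZ\otimes\KK)_+$.
Here $\precsim$ is Cuntz subequivalence.
If $A$ has stable rank one, then $\dist$ is a metric on $\Emb(\calZ,A)$.
We relate it to Toms' \emph{radius of comparison} $\rc(A)$, the size of the gap between ranks that is needed to force Cuntz subequivalence in $A$;
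see \ref{pgr:rc}.

\begin{thm*}[\ref{thm:main}]
Let $A$ be a unital \ca{} with stable rank one and without nonzero finite-dimensional representations.
Then $\Emb(\calZ,A)$ is a nonempty metric space with
\[
\diam\Emb(\calZ,A)=\min\{1,\rc(A)\}.
\]
If $\rc(A)>0$, then $\Emb(\calZ,A)$ has at least $2^{\aleph_0}$ points.
\end{thm*}

The assumption on representations only excludes algebras that contain no unital copy of $\calZ$.
We do not assume simplicity, nuclearity or separability.
In the simple case, the theorem says that the hypothesis of strict comparison in~(2) is necessary:

\begin{cor*}[\ref{cor:simple}]
Let $A$ be a unital, simple, non-elementary \ca{} with stable rank one.
Then all unital embeddings $\calZ\to A$ are approximately unitarily equivalent if and only if $A$ has strict comparison.
\end{cor*}

\begin{cor*}[\ref{cor:Villadsen}]
Let $A$ be a separable, unital, simple, non-elementary AH-algebra with stable rank one that is not $\calZ$-stable.
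Then there are exactly $2^{\aleph_0}$ unital \CuMor{s} $\Cu(\calZ)\to\Cu(A)$, and $\Emb(\calZ,A)$ has exactly $2^{\aleph_0}$ points.
\end{cor*}

This covers the algebras of Villadsen and Toms, and so settles the question about morphisms in \cite[Problem~LXIV]{STW25}.
That problem also asks for a computation of the Cuntz semigroups of these algebras, which we do not provide.
A step in that direction was taken by Cano-Toms \cite{CT26}.
They also construct a simple AH-algebra with two positive elements that have the same tracial spectral data but are not approximately unitarily equivalent.
By Corollary~\ref{cor:positive}, every algebra with $\rc(A)>0$ in our theorem contains continuum many such elements.

\subsection*{Methods}
By Robert's theorem, the problem is one about the Cuntz semigroup $S=\Cu(A)$ and the class $u$ of the unit.
A unital embedding of $\calZ$ corresponds to an additive path $t\mapsto\alpha(t)$ in $S$, in which $\alpha(t)$ plays the part of $t\cdot u$.
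We have to produce enough such paths to detect every failure of comparison.

Our starting point is the idea behind Thiel's solution of the rank problem \cite{Thi20}.
Stable rank one allows one to form infima, so a desired element can be assembled from several elements that are each suitable in only one respect.
Thiel realized infima of ranks.
Antoine-Perera-Robert-Thiel \cite{APRT22} then showed that infima exist in $S$ itself, and that addition distributes over them.
We also use a device from the proof of \cite[Lemma~8.3]{Thi20}: an upper bound is obtained as the complement, in a multiple of $u$, of an infimum of complements.
There are four steps.

First, we iterate this device.
If all $N$-fold sums from a finite family lie below $x$, then, up to approximation, the family has an upper bound $z$ with $Nz\leq x$;
see Proposition~\ref{prp:upperBound}.

Second, we divide elements of $S$ by integers, with a remainder below any prescribed full element;
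see Theorem~\ref{thm:division}.
No comparison is assumed.

Third, we show that a partial division of $u$ can always be continued to a path $\alpha$.
In particular, if $N\rho$ fits into $u$ with room to spare, then some path approximately dominates $\rho$ at time $2/N$;
see Proposition~\ref{prp:realize}.

Fourth, we use the first step once more to turn a failure of comparison into an element $\rho$ with $N\rho\leq u$ that a given path dominates only late.
By the third step, another path dominates it early;
see Theorem~\ref{thm:diameter}.

The second step has antecedents.
Dividing an element by absorbing one small piece at a time is familiar from real rank zero;
see Zhang \cite{Zha91}, Perera-R{\o}rdam \cite{PR04} and Elliott-R{\o}rdam \cite{ER06}.
A version of Theorem~\ref{thm:division} in which the inequalities are tested only on traces is the smoothing property of Thiel \cite{Thi26}.
Its proof uses sums of successive cut-downs, as does our Lemma~\ref{lma:thin}.
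A tracial version would not suffice here, since all the embeddings that we have to distinguish agree on traces.

\section{Preliminaries}

\subsection{Abstract Cuntz semigroups}

\begin{pgr}
\label{pgr:Cu}
We follow \cite{CEI08,APT18}.
In a positively ordered commutative monoid, $x'\ll x$ means that every increasing sequence with supremum at least $x$ has a term that dominates $x'$.
A \emph{\CuSgp} is such a monoid in which increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition is compatible with $\ll$ and with suprema of increasing sequences.
A \emph{\CuMor} is a monoid morphism that preserves $\leq$, $\ll$ and suprema of increasing sequences.
An element $x$ is \emph{compact} if $x\ll x$, and \emph{full} if $\sup_n nx$ is the largest element.
\end{pgr}

\begin{dfn}
\label{dfn:admissible}
Let $S$ be a \CuSgp, and let $u\in S$ be compact and full.
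We call $(S,u)$ \emph{admissible} if the following hold:
\begin{enumerate}
\item[(S1)]
If $x'\ll x\leq y$, then $x'+z\leq y\leq x+z$ for some $z$.
\item[(S2)]
\emph{Weak cancellation}: If $x+z\ll y+z$, then $x\ll y$.
\item[(S3)]
Any two elements have an infimum, and $(x\wedge y)+z=(x+z)\wedge(y+z)$.
\item[(S4)]
For every $k\geq1$ there is a full element $f$ with $kf\leq u$.
\end{enumerate}
\end{dfn}

\begin{pgr}
\label{pgr:rules}
Let $(S,u)$ be admissible.
We record some immediate consequences.

If $x+z\leq y+z'$ and $z'\ll z$, then $x\leq y$.
Indeed, (S2) applies to $x'+z'\ll y+z'$ for each $x'\ll x$.
In particular, compact elements can be cancelled from inequalities.

By (S3), a finite sum of finite infima is the infimum of all the sums obtained by picking one term from each infimum.
For example,
\begin{equation}
\label{eq:infMultiple}
(kx)\wedge(ly)\leq(k+l)(x\wedge y).
\end{equation}
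Another instance of (S3) that we need is
\begin{equation}
\label{eq:peel}
x\leq(L+1)s \quad\Longrightarrow\quad x\leq(x\wedge Ls)+s.
\end{equation}

An element $e$ is full if and only if $u\leq Le$ for some $L$.
Thus, if $e$ is full, there is a full $e'\ll e$.
By \eqref{eq:infMultiple}, the infimum of two full elements is full.
If $x'\ll x$, then $x'$ lies below a multiple of any given full element.
\end{pgr}

\begin{pgr}
\label{pgr:rc}
The \emph{radius of comparison} $\rc(S,u)\in[0,\infty]$ is the infimum of the numbers $r>0$ with the following property:
For all $x,y\in S$ and all integers $m,n\geq1$,
\[
(n+1)x+mu\leq ny \ \text{ and } \ \tfrac{m}{n}>r
\quad\Longrightarrow\quad
x\leq y.
\]
For a unital \ca{} $A$ with stable rank one, set $\rc(A):=\rc(\Cu(A),[1])$.
All quotients of $A$ are stably finite.
Therefore, by \cite[Section~3.2]{BRTTW12}, this number agrees with the radius of comparison that Toms \cite{Tom06} defined using dimension functions.

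Recall that $A$ has \emph{strict comparison} if and only if $(n+1)x\leq ny$ implies $x\leq y$ in $\Cu(A)$.
This clearly forces $\rc(A)=0$.
The converse holds if $A$ is simple.
Indeed, if $(n+1)x\leq ny$ and $x\neq0$, then $[1]\leq(k-1)x$ for some $k$, whence $(kn+1)x+[1]\leq kny$.
\end{pgr}

\subsection{Cuntz semigroups of \texorpdfstring{$C^*$}{C*}-algebras with stable rank one}

The Cuntz semigroup $\Cu(A)$ consists of the Cuntz equivalence classes in $(A\otimes\KK)_+$.
It is a \CuSgp{} by \cite{CEI08}.
If $A$ is unital, then $[1]$ is compact and full.

\begin{prp}
\label{prp:CuAdmissible}
Let $A$ be a separable, unital \ca{} with stable rank one and without nonzero finite-dimensional representations.
Then $(\Cu(A),[1])$ is admissible.
\end{prp}
\begin{proof}
Property (S1) holds for every \ca, and (S2) holds in stable rank one;
see \cite[Lemma~7.1, Theorem~4.3]{RW10} and \cite[Section~2]{APRT22}.
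Property (S3) holds for separable \ca{s} with stable rank one by \cite[Theorem~3.8]{APRT22}.

By \cite[Theorem~9.1]{APRT22}, a unital \ca{} with stable rank one and without nonzero representations of dimension less than $k$ receives a ${}^*$-homomorphism from $M_k(C_0((0,1]))$ with full range.
The class $f$ of the image of $e_{11}\otimes\mathrm{id}_{(0,1]}$ is full and satisfies $kf\leq[1]$.
This gives (S4).
\end{proof}

\subsection{Morphisms from the Cuntz semigroup of \texorpdfstring{$\calZ$}{Z}}

\begin{pgr}
\label{pgr:Z}
We have $\Cu(\calZ)\cong\NN\sqcup(0,\infty]$;
see \cite{PT07} and \cite[Section~7.3]{APT18}.
The elements of $\NN$ are compact, and those of $(0,\infty]$ are called \emph{soft}.
Each part has its usual order and addition, and a sum with a soft summand is soft.
For $m$ compact and $t$ soft, we have $t\leq m$ exactly when this holds numerically, and $m\leq t$ exactly when $m<t$ numerically.
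Further, $a\ll b$ if and only if there is a compact element $c$ with $a\leq c\leq b$, or $a$ and $b$ are soft with $a<b$.

Let $S$ be a \CuSgp{} with a compact, full element $u$.
We write $H(S,u)$ for the set of \CuMor{s} $\alpha\colon\Cu(\calZ)\to S$ that are \emph{unital}, in the sense that they send the compact element $1$ to $u$.
For a real number $t>0$, the symbol $\alpha(t)$ always denotes the value at the \emph{soft} element $t$, and $\alpha(0)=0$.
Thus, $t\mapsto\alpha(t)$ is additive, and
\[
\alpha(s)\ll\alpha(t) \ \text{ for } s<t,
\qquad
\alpha(m)\leq mu\leq\alpha(t) \ \text{ for } m\in\NN,\ t>m.
\]
For $t>0$, the element $\alpha(t)$ is full and equal to $\sup_{s<t}\alpha(s)$.
By additivity, $\alpha$ is determined by its values on $(0,1)$.
It follows that
\[
\dist(\alpha,\beta)
:=\inf\big\{ r>0 : \alpha(t)\leq\beta(t+r) \text{ and } \beta(t)\leq\alpha(t+r) \text{ for all } t>0 \big\}
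\]
defines a metric on $H(S,u)$.
It is finite by Lemma~\ref{lma:upper} below.
\end{pgr}

The next result is the case of \cite[Theorems~1.0.1 and~3.2.2]{Rob12} with domain $\calZ$.

\begin{thm}[Robert]
\label{thm:Robert}
Let $A$ be a unital \ca{} with stable rank one.
Then $\varphi\mapsto\Cu(\varphi)$ induces a bijection $\Emb(\calZ,A)\to H(\Cu(A),[1])$.
\end{thm}

An element of $\Cu(\calZ)$ of value $t>0$ lies between the soft elements $t$ and $t+\varepsilon$.
Hence, this bijection identifies the distance from the introduction with the one in~\ref{pgr:Z}.
One half of our formula is now routine.

\begin{lma}
\label{lma:upper}
Let $S$ be a \CuSgp{} with a compact, full element $u$.
Then $\dist(\alpha,\beta)\leq\min\{1,\rc(S,u)\}$ for all $\alpha,\beta\in H(S,u)$.
\end{lma}
\begin{proof}
Let $t>0$.
We have $\alpha(t)\leq\lceil t\rceil u\leq\beta(t+1)$.
Next, let $\rc(S,u)<r'<r$.
For $n\geq1$, set $m:=\lfloor nr'\rfloor+1$ and $k:=\lceil(n+1)t\rceil$.
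If $n$ is large, then $k+m<n(t+r)$, and so
\[
(n+1)\alpha(t)+mu\leq(k+m)u\leq n\beta(t+r).
\]
Since $m/n>r'$, we get $\alpha(t)\leq\beta(t+r)$.
The same holds with $\alpha$ and $\beta$ interchanged.
\end{proof}

\section{Upper bounds with small multiples}

From here to the end of Section~\ref{sec:comparison}, $(S,u)$ denotes an admissible pair.
It is convenient to be able to subtract $u$, as in Robert's augmented Cuntz semigroup \cite{Rob12}.

\begin{pgr}
\label{pgr:aug}
By (S2) and (S3), the map $x\mapsto x+u$ preserves and reflects both $\leq$ and $\ll$, and it preserves $\wedge$.
Let $\Saug$ be the monoid of formal differences $x-nu$ with $x\in S$ and $n\in\NN$.
We define $\leq$, $\ll$ and $\wedge$ on $\Saug$ by translating into $S$ with a large multiple of $u$.
Then $0\ll0$, the relation $\ll$ is compatible with addition, and (S3) holds in $\Saug$.
If $nu\leq x$ in $S$, then $x=nu+z$ for some $z\in S$, by (S1).
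Hence $S=\{x\in\Saug:x\geq0\}$.

The following rules are inherited from $S$ and will be used without comment:
\begin{itemize}
\item
If $a_1,\ldots,a_k\ll x$, then $a_1,\ldots,a_k\ll x'\ll x$ for some $x'$.
\item
If $a\ll x_1+\cdots+x_k$, then $a\ll x_1'+\cdots+x_k'$ for some $x_i'\ll x_i$.
We can take $x_i'\in S$ whenever $x_i\in S$.
\item
If $x'\leq y$ for every $x'\ll x$, then $x\leq y$.
\end{itemize}

Given $x'\ll x$ in $\Saug$, there is $w\in\Saug$ with
\[
x'+w\leq0\leq x+w.
\]
We call $w$ a \emph{negative for $x'\ll x$}.
To find one, translate so that $x',x\in S$.
Choose $x''$ and $n$ with $x'\ll x''\ll x$ and $x''\leq nu$.
By (S1), there is $z$ with $x'+z\leq nu\leq x''+z$, and we take $w:=z-nu$.
\end{pgr}

The next lemma isolates the argument with complements from \cite[Lemma~8.3]{Thi20}.

\begin{lma}
\label{lma:twoFamilies}
Let $(a_i)_i$ and $(b_j)_j$ be nonempty finite families in $\Saug$, and let $x\in\Saug$ satisfy $a_i+b_j\leq x$ for all $i,j$.
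Let $b_j'\ll b_j$ for each $j$.
Then there is $c\in\Saug$ such that $a_i\leq c$ and $c+b_j'\leq x$ for all $i,j$.
\end{lma}
\begin{proof}
Let $w_j$ be a negative for $b_j'\ll b_j$, and set $c:=\bigwedge_j(x+w_j)$.
We have $a_i\leq a_i+b_j+w_j\leq x+w_j$ for all $j$, so $a_i\leq c$.
Further, $c+b_j'\leq x+w_j+b_j'\leq x$.
\end{proof}

By an \emph{$N$-fold sum} from a family we mean a sum of $N$ of its members, with repetitions allowed.

\begin{prp}
\label{prp:upperBound}
Let $N\geq1$, let $x\in\Saug$, and let $(z_i)_i$ be a nonempty finite family in $\Saug$ whose $N$-fold sums all lie below $x$.
Let $z_i'\ll z_i$ for each $i$.
Then there is $z\in\Saug$ such that $Nz\leq x$ and $z_i'\leq z$ for all $i$.
\end{prp}
\begin{proof}
For each $i$, choose elements
\[
z_i'=z_i^{(N)}\ll z_i^{(N-1)}\ll\cdots\ll z_i^{(0)}=z_i.
\]
For $k=0,\ldots,N$ we construct an upper bound $c_k$ of $(z_i^{(k)})_i$ such that $kc_k+\sigma\leq x$ for every $(N-k)$-fold sum $\sigma$ from $(z_i^{(k)})_i$.
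Then $z:=c_N$ is as required.

Finite subsets of $\Saug$ have upper bounds, and any upper bound of $(z_i)_i$ serves as $c_0$.
Suppose that $c_k$ has been found, with $k<N$.
Choose $c_k'\ll c_k$ that dominates every $z_i^{(k+1)}$.
For each tuple $j=(i_1,\ldots,i_{N-k-1})$ of indices, set
\[
b_j:=kc_k+\sum_{l}z_{i_l}^{(k)},
\andSep
b_j':=kc_k'+\sum_{l}z_{i_l}^{(k+1)}.
\]
Then $b_j'\ll b_j$ and $z_i^{(k)}+b_j\leq x$.
Lemma~\ref{lma:twoFamilies} gives an upper bound $c$ of $(z_i^{(k)})_i$ with $c+b_j'\leq x$ for all $j$.
Now $c_{k+1}:=c\wedge c_k'$ completes the step.
\end{proof}

Applying this to the family $\{0,g\}$, we obtain a substitute for the positive part of an element $g$.

\begin{cor}
\label{cor:positivePart}
Let $N\geq1$, $b\in S$, and $g'\ll g$ in $\Saug$.
If $jg\leq b$ for $j=1,\ldots,N$, then there is $\rho\in S$ with $g'\leq\rho$ and $N\rho\leq b$.
\end{cor}

The last lemma of this section exchanges one copy of $s$ in a covering for an element that fits $N$ times into the unused part of $x$.

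\begin{lma}
\label{lma:exchange}
Let $N\geq1$, and let $c,d,d^+,s,x',x'',x\in S$ satisfy
\[
d\ll d^+\leq x,\qquad x'\ll x''\leq x,\andSep x''\leq d+c+Ns.
\]
Then there is $t\in S$ such that
\[
d+Nt\leq x,\andSep x'\leq d^++c+(N-1)s+t.
\]
\end{lma}
\begin{proof}
Replace $x''$ by an element that interpolates $x'\ll x''$.
We may then assume that $x''\leq d+c'+Ns'$ for some $c'\ll c$ and $s'\ll s$ in $S$.
Set $e':=c'+(N-1)s'$ and $e:=c+(N-1)s$.
Let $v$ be a negative for $d\ll d^+$, let $w$ be a negative for $e'\ll e$, and set
\[
g:=x''+v+w.
\]
Then $g\leq(d+v)+(e'+w)+s'\leq s'$.
For $j=1,\ldots,N$ we deduce
\[
jg\leq g+(N-1)s'\leq g+e'\leq x+v.
\]
Note that $x+v\geq d^++v\geq0$.
Since $x'\ll x''\leq g+d^++e$, there is $g'\ll g$ with $x'\leq g'+d^++e$.
Corollary~\ref{cor:positivePart} gives $t\in S$ with $g'\leq t$ and $Nt\leq x+v$.
Then $d+Nt\leq x$ and $x'\leq d^++e+t$.
\end{proof}

\section{Division with small remainder}

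All elements in this section belong to $S$.
We first divide by $N$ at the cost of a factor $2$.
It is essential for the sequel that this factor does not depend on $N$.

\begin{prp}
\label{prp:rough}
Let $N\geq1$, let $s$ be full, and let $x'\ll x$.
Then there is $z$ such that
\[
Nz\leq x,\andSep x'\leq2Nz+(N-1)s.
\]
\end{prp}
\begin{proof}
After replacing $x$ by an element that interpolates $x'\ll x$, we have $x\leq Ls$ for some $L$.
We use induction on $L$.
For $L=0$ take $z=0$.
Assume that the statement holds for elements below $Ls$, and let $x'\ll x\leq(L+1)s$.

Choose $x'\ll x_1\ll x_2\ll x$, and set $p:=x\wedge Ls$.
By \eqref{eq:peel}, there is $p'\ll p$ with $x_2\ll p'+s$.
The inductive hypothesis, applied to $p'\ll p$, gives $y$ with $Ny\leq x$ and $x_2\ll2Ny+Ns$.
Choose elements
\[
y_*\ll y_N\ll y_{N-1}\ll\cdots\ll y_1\leq y
\quad\text{with}\quad
x_2\leq2Ny_*+Ns.
\]
For $i=1,\ldots,N$, set
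\[
d_i:=iy_*+\sum_{l=i+1}^{N}y_l,
\andSep
d_i^+:=iy_N+\sum_{l=i}^{N-1}y_l.
\]
Then $Ny_*\leq d_i\ll d_i^+\leq x$ and $d_1^+\geq d_2^+\geq\cdots\geq d_N^+$.
Since $x_2\leq d_i+Ny_*+Ns$, Lemma~\ref{lma:exchange} provides $\tilde t_i$ with
\[
d_i+N\tilde t_i\leq x,
\andSep
x_1\leq d_i^++Ny_*+(N-1)s+\tilde t_i.
\]
Set $t_i:=\tilde t_i\wedge\tilde t_{i+1}\wedge\cdots\wedge\tilde t_N$, so that $t_1\leq\cdots\leq t_N$.
Using (S3), and that $d_l^+\leq d_i^+$ for $l\geq i$, we get
\begin{equation}
\label{eq:ti}
d_i+Nt_i\leq x,
\andSep
x_1\leq d_i^++Ny_*+(N-1)s+t_i.
\end{equation}
Now define
\[
z_0:=y_*+t_1,\qquad
z_j:=(y_*+t_{j+1})\wedge y_j \quad(1\leq j\leq N-1),\qquad
z_N:=y_N.
\]

\emph{Claim 1: Every $N$-fold sum from $z_0,\ldots,z_N$ lies below $x$.}

Let $0\leq j_1\leq\cdots\leq j_N\leq N$.
Whenever $j_l\geq l$, we have $z_{j_l}\leq y_{j_l}\leq y_l$.
If this happens for all $l$, then $\sum_l z_{j_l}\leq Ny\leq x$.
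Otherwise, let $i$ be the largest index with $j_i<i$.
For $l\leq i$ we have $j_l+1\leq i$, and so $z_{j_l}\leq y_*+t_i$.
For $l>i$ we have $z_{j_l}\leq y_l$.
Hence $\sum_l z_{j_l}\leq d_i+it_i\leq x$, by \eqref{eq:ti}.

\emph{Claim 2: We have $x_1\leq z_0+\cdots+z_{N-1}+Nz_N+(N-1)s$.}

By (S3), it suffices to verify the inequality after each $z_j$ with $1\leq j\leq N-1$ has been replaced by one of the two terms $y_*+t_{j+1}$ and $y_j$.
Fix such a choice.
Let $i\in\{1,\ldots,N\}$ be maximal such that the term in position $i-1$ is $y_*+t_i$.
There is such an $i$, because $z_0=y_*+t_1$.
The terms in positions $0,\ldots,i-2$ dominate $y_*$, and those in positions $i,\ldots,N-1$ are $y_i,\ldots,y_{N-1}$.
Further, $Nz_N\geq iy_N+(N-i)y_*$.
So the right hand side is at least
\[
iy_*+t_i+\sum_{l=i}^{N-1}y_l+iy_N+(N-i)y_*+(N-1)s
=d_i^++Ny_*+(N-1)s+t_i.
\]
This dominates $x_1$ by \eqref{eq:ti}, which proves the claim.

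By Claim~2, there are $z_j'\ll z_j$ in $S$ with $x'\leq z_0'+\cdots+z_{N-1}'+Nz_N'+(N-1)s$.
By Claim~1 and Proposition~\ref{prp:upperBound}, there is $z$ with $Nz\leq x$ and $z_j'\leq z$ for all $j$.
Then $z\in S$ and $x'\leq2Nz+(N-1)s$.
\end{proof}

\begin{cor}
\label{cor:smallFull}
Let $e$ be full, and let $k\geq1$.
Then there is a full $f$ with $kf\leq e$.
\end{cor}
\begin{proof}
Choose $e'\ll e$ and $L\geq1$ with $u\leq Le'$.
By (S4), there is a full $s$ with $kLs\leq u$.
Proposition~\ref{prp:rough} gives $f$ with $kf\leq e$ and $e'\leq2kf+(k-1)s$.
Then
\[
u+Ls\leq2kLf+kLs\leq2kLf+u.
\]
Cancelling $u$, we obtain $s\leq2kLf$.
Thus $f$ is full.
\end{proof}

Each use of Lemma~\ref{lma:exchange} loses the difference between $d$ and $d^+$.
To keep this loss small, we work with pairs $v'\ll v$ that differ by at most a prescribed element.

\begin{lma}
\label{lma:thin}
Let $k,n\geq1$, let $g$ be full, and let $t'\ll t\leq kf$.
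Then there are $v',v$ such that
\[
v'\ll v\leq v'+f,\qquad nv\leq3t,\andSep t'\leq nv'+nkg.
\]
\end{lma}
\begin{proof}
Set $N:=nk$, and choose $t'\ll t''\ll t$.
By Proposition~\ref{prp:rough}, there is $z$ with $Nz\leq t$ and $t''\leq2Nz+Ng$.
Set $w:=z\wedge f$.
Since also $t''\leq Nf$, it follows from (S3) and \eqref{eq:infMultiple} that $t''\leq3Nw+Ng$.
Choose
\[
w_0\ll w_1\ll\cdots\ll w_{3k}\leq w
\quad\text{with}\quad
t'\leq3Nw_0+Ng.
\]
Set $v':=w_0+\cdots+w_{3k-1}$ and $v:=w_1+\cdots+w_{3k}$.
Then $v'\ll v\leq v'+w_{3k}\leq v'+f$.
Moreover, $nv\leq3Nz\leq3t$ and $3Nw_0\leq nv'$.
\end{proof}

\begin{thm}
\label{thm:division}
Let $n\geq1$, let $e$ be full, and let $x'\ll x$.
Then there are $y',y$ such that
\[
y'\ll y\leq y'+e,\qquad ny\leq x,\andSep x'\leq ny'+e.
\]
\end{thm}
\begin{proof}
By interpolating $x'\ll x$, we may assume that $x$ lies below a multiple of $u$.
Using Corollary~\ref{cor:smallFull}, choose in the following order:
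a full $e_0$ with $3e_0\leq e$;
a full $s$ with $2s\leq e_0$;
an integer $L\geq1$ with $x\leq Ls$;
a full $f$ with $nL^2f\leq e_0$;
an integer $k\geq1$ with $x\leq kf$;
and a full $g$ with $nkLg\leq e_0$.
Set $c:=nLf+nkg$.
Then $Lf\leq e$ and $Lc+2s\leq e$.
Therefore, the theorem follows from the case $i=L$ of the next claim.

\emph{Claim: Let $0\leq i\leq L$, and let $a'\ll a\leq x\wedge is$.
Then there are $y',y$ with}
\[
y'\ll y\leq y'+if,\qquad ny\leq a,\andSep a'\leq ny'+ic+2s.
\]

For $i=0$ take $y'=y=0$.
Assume that the claim holds for some $i<L$, and let $a'\ll a\leq x\wedge(i+1)s$.
Choose $a'\ll a_1\ll a_2\ll a$, and set $p:=a\wedge is$.
By \eqref{eq:peel}, there is $p'\ll p$ with $a_2\leq p'+s$.
Applying the claim to $p'\ll p$, we obtain $z',z$ with
\[
z'\ll z\leq z'+if,\qquad nz\leq a,\andSep a_2\leq nz'+ic+3s.
\]
Choose $z'\ll z''\ll z$.
Lemma~\ref{lma:exchange}, with $N=3$, $d=nz''$ and $d^+=nz$, gives $t$ such that
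\[
nz''+3t\leq a,\andSep a_1\leq nz+ic+2s+t.
\]
Choose $t'\ll t$ with $a'\leq nz+ic+2s+t'$.
Since $t\leq x\leq kf$, we can take $v',v$ as in Lemma~\ref{lma:thin}.
Set $y':=z'+v'$ and $y:=z''+v$.
Then $y'\ll y\leq y'+(i+1)f$ and $ny\leq nz''+3t\leq a$.
Finally,
\[
a'\leq(nz'+nif)+ic+2s+(nv'+nkg)\leq ny'+(i+1)c+2s.
\]
This completes the induction.
\end{proof}

\section{Realizing morphisms}

We now build elements of $H(S,u)$ from increasingly accurate divisions of $u$.
The following lemma shows that earlier choices can be kept, as long as they leave a full part of $u$ unused.

\begin{lma}
\label{lma:refine}
Let $k,n\geq1$, and set $m:=kn$.
Let $y\ll y^+$ and $\rho\ll\rho^+$ in $S$, let $e,f\in S$ be full, and assume that
\[
ny^++m\rho^++f\leq u.
\]
Then there are full elements $z,z^+,f'\in S$ such that $z\ll z^+$ and
\[
mz^++f'\leq u\leq mz+e,\qquad y\leq kz,\andSep \rho\leq z.
\]
\end{lma}
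\begin{proof}
We first pass to the denominator $m$.
By Corollary~\ref{cor:smallFull}, there are full elements $g'\ll g$ with $(m+1)g\leq f$.
By Theorem~\ref{thm:division}, there are $a'\ll a$ with $ka\leq y^+$ and $y\leq ka'+g'$.
Set $v:=a'+g'+\rho$ and $v^+:=a+g+\rho^+$.
Then
\[
v\ll v^+,\qquad mv^++g\leq u,\qquad y\leq kv,\andSep\rho\leq v.
\]

Next, we enlarge $v$ so that its $m$-th multiple almost exhausts $u$.
Choose full elements $c'\ll c''\ll c$ with $(m+2)c\leq e\wedge g$.
Theorem~\ref{thm:division}, for division by $1$, gives $h'\ll h\leq v^+$ such that
\[
h\leq h'+c',\andSep v\leq h'+c'.
\]
Choose $h'\ll h''\ll h$.
Since $mh+(m+1)c\leq mv^++g\leq u$, we can use (S1) and the compactness of $u$ to find $b'\ll b$ with
\[
mh''+(m+1)c''+b\leq u\leq mh+(m+1)c+b'.
\]
By Theorem~\ref{thm:division}, there are $w'\ll w$ with $mw\leq b$ and $b'\leq mw'+c$.
Set
\[
z:=h'+c'+w',\qquad z^+:=h''+c''+w,\andSep f':=c''.
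\]
These elements are full, and they satisfy $v\leq z\ll z^+$ and $mz^++f'\leq u$.
Moreover,
\[
u\leq m(h'+c')+(m+1)c+mw'+c=mz+(m+2)c\leq mz+e.
\]
Since $v\leq z$, we also have $y\leq kz$ and $\rho\leq z$.
\end{proof}

\begin{dfn}
\label{dfn:partial}
A \emph{partial division} of $u$ is a pair $(n,y)$, where $n$ is a power of $2$ and $y\in S$ is full, such that $ny^++f\leq u$ for some $y^+\gg y$ and some full $f$.
We denote the set of partial divisions by $\calP$.
We write $(n,y)\prec(m,z)$ if
\[
n<m,\qquad y\leq\tfrac{m}{n}z,\andSep u\leq mz+y.
\]
\end{dfn}

The relation $\prec$ is transitive.
Lemma~\ref{lma:refine}, with $k=2$, $\rho=\rho^+=0$ and $e=y$, shows that every $p=(n,y)$ in $\calP$ satisfies $p\prec q$ for some $q\in\calP$.

\begin{pgr}
\label{pgr:limit}
Let $(n_0,y_0)\prec(n_1,y_1)\prec\cdots$ be a sequence in $\calP$.
We associate to it an element $\alpha\in H(S,u)$, called its \emph{limit}.

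Let $t\geq0$ be a dyadic rational.
For large $j$, the number $tn_j$ is an integer and $(tn_j)y_j\leq(tn_{j+1})y_{j+1}$.
Set
\[
x_t:=\sup_j\,(tn_j)y_j.
\]
The map $t\mapsto x_t$ is additive, and $x_1\leq u$.
Further, $u\leq n_{j+1}y_{j+1}+y_j\leq x_{1+1/n_j}$ for every $j$.
Thus $x_m\leq mu\leq x_t$ for $m\in\NN$ and dyadic $t>m$.
Given dyadic numbers $0\leq s<t$, pick an integer $m\geq s$.
Then
\[
x_s+x_{m-s}\leq mu\ll mu\leq x_t+x_{m-s},
\]
and weak cancellation gives $x_s\ll x_t$.

For a soft element $t\in(0,\infty]$, set
\[
\alpha(t):=\sup\{x_s : s \text{ dyadic},\ 0\leq s<t\},
\]
and let $\alpha$ send the compact element $m$ to $mu$.
On soft elements, $\alpha$ is additive, preserves suprema of increasing sequences, and satisfies $\alpha(s)\ll\alpha(t)$ for $s<t$.
Also, $\alpha(m)\leq mu\leq\alpha(t)$ for $t>m$.
For $0<s<t<\infty$ we have
\[
u+\alpha(s)\leq\alpha(1+t-s)+\alpha(s)=\alpha(1+t)\leq u+\alpha(t).
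\]
Taking suprema, we get $u+\alpha(t)=\alpha(1+t)$ for all soft $t$.
In view of~\ref{pgr:Z}, the map $\alpha$ is therefore additive and preserves $\leq$ and $\ll$.
An increasing sequence in $\Cu(\calZ)$ that is not eventually constant has a soft supremum $t$, and it eventually dominates each soft $s<t$.
Hence $\alpha$ preserves suprema of increasing sequences, and so $\alpha\in H(S,u)$.

For $p\in\calP$, let $H(p)$ be the set of limits of $\prec$-increasing sequences that start with $p$.
This set is nonempty.
The limit does not depend on the initial terms of the sequence, so $p\prec q$ implies $H(q)\subseteq H(p)$.
By construction, if $p=(n,y)$, then
\begin{equation}
\label{eq:dominate}
ky\leq\alpha(t)\qquad\text{for all }\alpha\in H(p),\ k\in\NN \text{ and } t>k/n.
\end{equation}
\end{pgr}

\begin{prp}
\label{prp:realize}
The following statements hold:
\begin{enumerate}
\item
Let $N$ be a power of $2$, let $\rho'\ll\rho$ in $S$, and assume that $N\rho+f\leq u$ for some full $f$.
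Then there is $\beta\in H(S,u)$ with $\rho'\leq\beta(2/N)$.
Moreover, $\calP$ and $H(S,u)$ are nonempty.
\item
Let $p=(n,y)\in\calP$.
Then there is a full $b\in S$ with the following property:
If $N>n$ is a power of $2$, and if $\rho'\ll\rho$ in $S$ satisfy $N\rho\leq b$, then there is $\beta\in H(p)$ with $\rho'\leq\beta(2/N)$.
\end{enumerate}
\end{prp}
\begin{proof}
(1)
Apply Lemma~\ref{lma:refine} to $0\ll0$ and $\rho'\ll\rho$, with $n=1$, $m=N$ and $e=u$.
We obtain $q=(N,z)\in\calP$ with $\rho'\leq z$.
By \eqref{eq:dominate}, any $\beta\in H(q)$ is as required.
The last assertion follows by taking $\rho'=\rho=0$ and $f=u$.

(2)
Let $y^+$ and $f$ be as in Definition~\ref{dfn:partial}, and choose a full $b$ with $2b\leq f$.
If $N\rho\leq b$, then $ny^++N\rho+b\leq u$.
Lemma~\ref{lma:refine}, with $m=N$ and $e=y$, gives $q=(N,z)\in\calP$ such that $p\prec q$ and $\rho'\leq z$.
Again, any $\beta\in H(q)$ is as required.
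\end{proof}

\begin{lma}
\label{lma:separate}
Let $p\in\calP$, and assume that $H(p)$ has more than one element.
Then there are $q_0,q_1\in\calP$ such that $p\prec q_0$, $p\prec q_1$ and $H(q_0)\cap H(q_1)=\emptyset$.
\end{lma}
\begin{proof}
We begin with an observation.
Given $\alpha\in H(p)$ and $0<s<r$, there is $q\succ p$ such that $\alpha(s)\leq\gamma(r)$ for all $\gamma\in H(q)$.
To see this, write $\alpha$ as the limit of a sequence $(n_j,y_j)_j$ that starts with $p$, and choose dyadic numbers $s_1,s_2$ with $s<s_1<s_2<r$.
In the notation of~\ref{pgr:limit}, we have $\alpha(s)\leq x_{s_1}\ll x_{s_2}$.
Hence $\alpha(s)\leq(s_2n_j)y_j$ for some $j\geq1$ with $s_2n_j\in\NN$.
By \eqref{eq:dominate}, we can take $q:=(n_j,y_j)$.

Now let $\alpha\neq\beta$ in $H(p)$.
After interchanging them if necessary, there are $0<s<t<1$ with $\alpha(s)\nleq\beta(t)$.
Choose $s<r<r'<t$.
By the observation, there are $q_0,q_1\succ p$ such that $\alpha(s)\leq\gamma(r)$ for $\gamma\in H(q_0)$, and $\beta(1-r')\leq\gamma(1-r)$ for $\gamma\in H(q_1)$.
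If some $\gamma$ belonged to both sets, then
\[
\alpha(s)+\beta(1-r')\leq\gamma(1)\leq u\ll u\leq\beta(t)+\beta(1-r').
\]
Weak cancellation would give $\alpha(s)\leq\beta(t)$, which is false.
\end{proof}

\section{Recovering comparison}
\label{sec:comparison}

We call $g\in\Saug$ \emph{stably bounded} if there is $M\in\NN$ such that $jg\leq Mu$ for all $j\geq1$.
These elements control the radius of comparison.

\begin{lma}
\label{lma:criterion}
Let $\alpha\in H(S,u)$ and $s>0$.
If every stably bounded $g\in\Saug$ satisfies $g\leq\alpha(s)$, then $\rc(S,u)\leq s$.
\end{lma}
\begin{proof}
Let $x,y\in S$ and $m,n\geq1$ satisfy $(n+1)x+mu\leq ny$ and $m/n>s$.
Let $x'\ll x$ in $S$.
It suffices to show $x'\leq y$.

Choose $y'\ll y$ in $S$ with $nx'+mu\leq ny'$.
Let $w$ be a negative for $y'\ll y$, and note that $w\leq0$.
Set
\[
g:=x'+\alpha(m/n)+w.
\]
Then $ng\leq nx'+mu+nw\leq0$, and $g\leq x'+mu\leq Lu$ for some $L$.
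Dividing $j$ by $n$ with remainder, we get $jg\leq nLu$ for all $j\geq1$.
So $g$ is stably bounded, and therefore $g\leq\alpha(s)$.
It follows that
\[
x'+\alpha(m/n)\leq g+y\leq y+\alpha(s).
\]
Since $\alpha(s)\ll\alpha(m/n)$, weak cancellation gives $x'\leq y$.
\end{proof}

The next lemma improves a bound on all multiples of $g$ at once.
Its conclusion has the same form as its hypothesis, so it can be iterated.

\begin{lma}
\label{lma:descent}
Let $b,c\in S$ and $N\geq1$, and assume that every $\rho\in S$ with $N\rho\leq b$ satisfies $\rho\leq c$.
Let $a'\ll a$ in $S$, and let $g\in\Saug$.
If $jg\leq a'+b$ for all $j\geq1$, then $jg\leq a+c$ for all $j\geq1$.
\end{lma}
\begin{proof}
Let $w$ be a negative for $a'\ll a$.
Then $w\leq0$.
Fix $i\geq1$, and set $h:=ig+w$.
For every $j\geq1$ we have
\[
jh\leq(ji)g+w\leq a'+b+w\leq b.
\]
Given $h'\ll h$, Corollary~\ref{cor:positivePart} provides $\rho\in S$ with $h'\leq\rho$ and $N\rho\leq b$.
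Thus $h'\leq c$.
It follows that $h\leq c$, and so $ig\leq ig+w+a\leq a+c$.
\end{proof}

\begin{thm}
\label{thm:diameter}
For every $\alpha\in H(S,u)$, we have
\[
\sup_{\beta\in H(S,u)}\dist(\alpha,\beta)=\min\{1,\rc(S,u)\}.
\]
\end{thm}
\begin{proof}
Let $\delta$ denote the supremum.
By Lemma~\ref{lma:upper}, it remains to show that $\delta<1$ implies $\rc(S,u)\leq\delta$.
So let $\delta<r<s<1$.
We verify the hypothesis of Lemma~\ref{lma:criterion} for $\alpha$ and $s$.
This suffices, since $s$ can be taken arbitrarily close to $\delta$.

Let $N$ be a power of $2$ with $2/N+\delta<r$.
We claim that every $\rho\in S$ with $N\rho\leq\alpha(s)$ satisfies $\rho\leq\alpha(r)$.
Indeed, we have $N\rho+\alpha(1-s)\leq u$, and $\alpha(1-s)$ is full.
Given $\rho'\ll\rho$, Proposition~\ref{prp:realize}(1) yields $\beta\in H(S,u)$ with $\rho'\leq\beta(2/N)$.
Since $\dist(\alpha,\beta)\leq\delta$, we have $\beta(2/N)\leq\alpha(r)$.
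This proves the claim.

Let $g\in\Saug$ be stably bounded.
Then the set
\[
I:=\big\{t\in(0,\infty) : jg\leq\alpha(t)\text{ for all }j\geq1\big\}
\]
is nonempty.
Set $\varepsilon:=(s-r)/2$.
If $t\in I$ and $t\geq s$, apply Lemma~\ref{lma:descent} with
\[
a'=\alpha(t-s),\qquad a=\alpha(t-s+\varepsilon),\qquad b=\alpha(s),\andSep c=\alpha(r).
\]
As $t-s+\varepsilon+r=t-\varepsilon$, we obtain $t-\varepsilon\in I$.
After finitely many such steps we reach an element of $I$ below $s$.
In particular, $g\leq\alpha(s)$.
\end{proof}

\begin{lma}
\label{lma:isolated}
If $H(p)$ has only one element for some $p\in\calP$, then $\rc(S,u)=0$.
\end{lma}
\begin{proof}
Let $p=(n,y)$ and $H(p)=\{\alpha\}$, and take $b$ as in Proposition~\ref{prp:realize}(2).
For every power $N>n$ of $2$ and every $\rho\in S$, it follows that $N\rho\leq b$ implies $\rho\leq\alpha(2/N)$.

Let $g\in\Saug$ be stably bounded.
Choose a full $b_0\ll b$, and then $L\geq1$ such that $jg\leq Lb_0$ for all $j\geq1$.
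Choose $b_0\ll b_1\ll\cdots\ll b_L\leq b$.
Fix a power $N>n$ of $2$.
We show by induction on $l=0,\ldots,L$ that
\[
jg\leq(L-l)b_l+\alpha(3l/N)\qquad\text{for all }j\geq1.
\]
The case $l=0$ holds by the choice of $L$.
To pass from $l<L$ to $l+1$, apply Lemma~\ref{lma:descent} with $c=\alpha(2/N)$ and
\[
a'=(L-l-1)b_l+\alpha(3l/N),
\qquad
a=(L-l-1)b_{l+1}+\alpha((3l+1)/N).
\]
For $l=L$ we obtain $g\leq\alpha(3L/N)$.
Since $L$ does not depend on $N$, we have $g\leq\alpha(s)$ for every $s>0$.
Now Lemma~\ref{lma:criterion} gives $\rc(S,u)=0$.
\end{proof}

\begin{thm}
\label{thm:continuum}
If $\rc(S,u)>0$, then $H(S,u)$ has at least $2^{\aleph_0}$ elements.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:isolated}, every $p\in\calP$ satisfies the hypothesis of Lemma~\ref{lma:separate}.
Starting from any element of $\calP$, we can thus choose $p_\sigma\in\calP$ for all finite binary words $\sigma$ such that
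\[
p_\sigma\prec p_{\sigma0},\qquad p_\sigma\prec p_{\sigma1},\andSep H(p_{\sigma0})\cap H(p_{\sigma1})=\emptyset.
\]
An infinite binary word determines a $\prec$-increasing sequence.
Its limit belongs to $H(p_\sigma)$ for every initial segment $\sigma$ of the word.
Hence, different words have different limits.
\end{proof}

\section{The uniqueness problem}

\begin{thm}
\label{thm:main}
Let $A$ be a unital \ca{} with stable rank one and without nonzero finite-dimensional representations.
Then $\Emb(\calZ,A)$ is nonempty, and every $\varphi\in\Emb(\calZ,A)$ satisfies
\[
\sup_{\psi\in\Emb(\calZ,A)}\dist(\varphi,\psi)=\min\{1,\rc(A)\}.
\]
In particular, this number is the diameter of $\Emb(\calZ,A)$.
If $\rc(A)=0$, then $\Emb(\calZ,A)$ is a single point.
If $\rc(A)>0$, then it has at least $2^{\aleph_0}$ points, and exactly $2^{\aleph_0}$ if $A$ is separable.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:Robert}, we may identify the metric spaces $\Emb(\calZ,A)$ and $H(\Cu(A),[1])$.
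Assume first that $A$ is separable.
Then $(\Cu(A),[1])$ is admissible by Proposition~\ref{prp:CuAdmissible}, and there are at most $2^{\aleph_0}$ ${}^*$-homomorphisms $\calZ\to A$.
The statements follow from Proposition~\ref{prp:realize}(1) and Theorems~\ref{thm:diameter} and~\ref{thm:continuum}.

Now let $A$ be arbitrary.
The inequality `$\leq$' is Lemma~\ref{lma:upper}.
For the other statements, we use that every countable subset of $A$ lies in a separable sub-\ca{} $B$ with stable rank one for which $\Cu(B)\to\Cu(A)$ is an order-embedding.
Indeed, each of these two properties holds for a cofinal family of separable subalgebras that is closed under closures of increasing countable unions;
see \cite[II.8.5]{Bla06} and \cite[Section~6]{TV21}.

We always let the countable set contain the unit.
For each $k$, we also include generators for the range of a ${}^*$-homomorphism $M_k(C_0((0,1]))\to A$ with full range, as provided by \cite[Theorem~9.1]{APRT22}, together with finitely many elements that witness fullness.
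Then $B$ has no nonzero finite-dimensional representations, and the map $\Emb(\calZ,B)\to\Emb(\calZ,A)$ is isometric.
In particular, $\Emb(\calZ,A)$ is nonempty.

Let $\varphi\colon\calZ\to A$ be a unital embedding, and let $0<r<\rc(A)$.
There are $x,y\in\Cu(A)$ and $m,n\geq1$ with $m/n>r$, $(n+1)x+m[1]\leq ny$ and $x\nleq y$.
Choose $B$ so that it also contains $\varphi(\calZ)$ and the matrix entries of representatives of $x$ and $y$.
Then $\rc(B)\geq r$.
By the separable case, the supremum in the statement is at least $\min\{1,r\}$, and $\Emb(\calZ,A)$ has at least $2^{\aleph_0}$ points.
\end{proof}

\begin{rmk}
We have $\rc(M_n(A))=\rc(A)/n$;
see \cite[Section~3.2]{BRTTW12}.
Thus, for $A$ as in Theorem~\ref{thm:main}, the radius of comparison can be recovered in full:
\[
\rc(A)=\sup_{n\geq1}\ n\cdot\diam\Emb(\calZ,M_n(A)).
\]
\end{rmk}

\begin{cor}
\label{cor:simple}
Let $A$ be a unital, simple, non-elementary \ca{} with stable rank one.
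Then the following are equivalent:
\begin{enumerate}
\item
All unital embeddings $\calZ\to A$ are approximately unitarily equivalent.
\item
The set $\Emb(\calZ,A)$ has fewer than $2^{\aleph_0}$ elements.
\item
$A$ has strict comparison.
\end{enumerate}
If $A$ is also separable and has locally finite nuclear dimension, then these conditions are equivalent to:
\begin{enumerate}
\item[(4)]
$A$ is $\calZ$-stable.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and~\ref{pgr:rc}, each of (1), (2) and~(3) is equivalent to $\rc(A)=0$.
Under the additional assumptions, the equivalence of (3) and~(4) is \cite[Theorem~9.5]{Thi20}.
\end{proof}

\begin{rmk}
The recent solution of the Toms-Winter conjecture, \cite{OAI26,EHSSTW26}, shows that (3) and~(4) are equivalent whenever $A$ is separable and nuclear.
With that result, $\calZ$-stability of a separable, unital, simple, non-elementary, nuclear \ca{} with stable rank one is equivalent to uniqueness of the embedding of $\calZ$.
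None of our other statements depends on it.
\end{rmk}

AH-algebras have locally finite nuclear dimension.
Combining Theorems~\ref{thm:Robert} and~\ref{thm:main} with Corollary~\ref{cor:simple}, we obtain:

\begin{cor}
\label{cor:Villadsen}
Let $A$ be a separable, unital, simple, non-elementary AH-algebra with stable rank one that is not $\calZ$-stable.
Then there are exactly $2^{\aleph_0}$ unital \CuMor{s} $\Cu(\calZ)\to\Cu(A)$, and $\Emb(\calZ,A)$ has exactly $2^{\aleph_0}$ points.
\end{cor}

Unital, simple AH-algebras with diagonal connecting maps have stable rank one by \cite[Theorem~4.1]{EHT09}.
So the corollary applies to every simple, non-elementary Villadsen algebra of the first type that is not $\calZ$-stable, and in particular to the examples in \cite{Vil98} and \cite{Tom08}.

The embeddings can already be told apart on a single positive element.

\begin{cor}
\label{cor:positive}
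Let $A$ be as in Theorem~\ref{thm:main}, with $\rc(A)>0$.
Then $A$ contains $2^{\aleph_0}$ positive elements with spectrum $[0,1]$, no two of which are approximately unitarily equivalent, and each of which has Lebesgue measure as its distribution with respect to every tracial state of $A$.
\end{cor}
\begin{proof}
By \cite[Theorem~2.1]{Ror04}, there is $h\in\calZ_+$ with spectrum $[0,1]$ whose distribution under the tracial state of $\calZ$ is Lebesgue measure.
For every unital embedding $\varphi\colon\calZ\to A$, the element $\varphi(h)$ has the stated spectrum and distributions.
For $0<t<1$, the class of $(h-t)_+$ is the soft element $1-t$.
Hence, if $\varphi(h)$ and $\psi(h)$ are approximately unitarily equivalent, then $\Cu(\varphi)$ and $\Cu(\psi)$ agree on $(0,1)$, and so they are equal.
The result now follows from Theorems~\ref{thm:Robert} and~\ref{thm:main}.
\end{proof}

Stable rank one cannot simply be omitted from Theorem~\ref{thm:main}, since there is a unital, simple, non-elementary AH-algebra with no unital embedding of $\calZ$;
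see \cite{DHTW09}.
We do not know whether the absence of embeddings is the only way in which Corollary~\ref{cor:simple} can fail:

\begin{qst}
Let $A$ be a unital, simple, stably finite \ca{} such that $\Emb(\calZ,A)$ has exactly one element.
Must $A$ have strict comparison?
\end{qst}

\end{document}
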